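# A short proof that operads with homological stability detect infinite loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basterra, Bobkova, Ponto, Tillmann and Yeakel proved that the group completion of an algebra $X$ over an operad $\mathcal O$ with homological stability is, functorially, an infinite loop space. We give a short proof by identifying it with the $K$-theory space of an explicit permutative category. The objects of this category are finite tuples of points of $\mathcal O(0)\times X$, and its morphisms are given by operations of $\mathcal O$. The proof needs no grading, no free algebras and no quotients by symmetric groups.

## 1. The theorem

### Setting

Spaces are compactly generated and homology is integral. An operad $\mathcal O$ has a base point $*\in\mathcal O(0)$, preserved by operad maps, but $\mathcal O(0)$ may be large. We write $c(z_1,\dots,z_n)$ both for operadic composition and for the action on an algebra. The space $\mathcal O(0)$ is the initial $\mathcal O$-algebra, and $u\colon\mathcal O(0)\to X$ denotes the unique algebra map.

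Let $\mathcal A$ be an $A_\infty$-operad, that is, an operad with a levelwise equivalence $\mathcal A\to\mathrm{Ass}$. The components $A(n)\subset\mathcal A(n)$ over the identity permutations are contractible and form a nonsymmetric operad $A$. Fix an operad map
$$\mu\colon\mathcal A\to\mathcal O$$
such that $\mu(\mathcal A(2))$ lies in one path component of $\mathcal O(2)$.

The **group completion** of an $\mathcal O$-algebra $X$ is $\mathcal GX=\Omega BMX$, where $MX$ is a functorial rectification of $X$. This means that $MX$ is a well-pointed topological monoid, regarded as an $\mathcal A$-algebra through $\mathrm{Ass}$, with natural weak equivalences of $\mathcal A$-algebras
$$X\longleftarrow X'\longrightarrow MX. \tag{1}$$
The choice made in [1] is May's bar construction [7, §13]. Our argument applies to any choice.

Pick $m\in A(2)$ and write $x\cdot y=\mu(m)(x,y)$, for points of an algebra and also for operations. This product is homotopy associative because $A(3)$ is connected. On an algebra it is homotopy commutative, by the assumption on $\mu$. In particular
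$$\pi=\pi_0\mathcal O(0)$$
is a commutative monoid.

For $b\in\mathcal O(0)$, let $t_b=b\cdot 1\in\mathcal O(1)$ be the operation of left multiplication by $b$. Since $A(3)$ and $A(1)$ are connected, $b\mapsto t_b$ induces a monoid homomorphism $\pi\to\pi_0\mathcal O(1)$. Thus, if the monoid $\mathcal O(1)$ acts on the left of a space $Y$, then $H_*(Y)$ is a $\mathbb Z[\pi]$-module. Put
$$h_*(Y)=H_*(Y)[\pi^{-1}].$$
This applies to every $\mathcal O$-algebra and to each $\mathcal O(n)$. Our stability hypothesis is:

> **(S)** For every $n$, the map $D\colon\mathcal O(n)\to\mathcal O(0)$, $D(c)=c(*,\dots,*)$, induces an isomorphism on $h_*$.

Every operad with homological stability in the sense of [1, Definitions 1.1 and 4.5] satisfies (S). Such an operad is graded and has a propagator $t_s$ for some $s\in\mathcal O(0)$ [1, Remark 4.4]. The requirement is that $D$ induce a homology isomorphism on the mapping telescopes of $t_s$. So $D_*$ is an isomorphism after inverting $[s]$, and hence after inverting all of $\pi$. Section 6 comments on these conventions.

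**Theorem.** *Assume* (S). *There is a functor $\mathcal C$ from $\mathcal O$-algebras to topological permutative categories, with a natural chain of based weak equivalences*
$$BMX\simeq B|\mathcal C(X)|.$$
*Let $\mathbf KX$ be the connective spectrum associated to $\mathcal C(X)$. Then:*

**(a)** *There is a natural chain of weak equivalences of loop spaces $\mathcal GX\simeq\Omega^\infty\mathbf KX$. Thus group completion defines a functor from $\mathcal O$-algebras to infinite loop spaces.*

**(b)** *Under these equivalences, the action*
$$\mathcal G\mathcal O(0)\times\mathcal GX\xrightarrow{\ \mathcal Gu\times1\ }\mathcal GX\times\mathcal GX\xrightarrow{\text{ loop sum }}\mathcal GX$$
*is an infinite loop map, naturally in $X$.*

Here $|\mathcal C|$ is the realization of the nerve of a category, and $B$ is the classifying space of a monoid. Parts (a) and (b) give the main theorem of [1] in full (Theorems 1.2 and 6.5).

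### Earlier work and what is new

Tillmann [12] proved the result for the surface operad. Basterra, Bobkova, Ponto, Tillmann and Yeakel [1] proved it for all operads with homological stability, in four steps.

1. They replace $\mathcal O$ by its product with an $E_\infty$-operad.
2. They split the group completion of the free algebra on $Y$ as $\mathcal G\mathcal O(0)\times\Omega^\infty\Sigma^\infty Y$. This uses the arity filtration, a homology comparison of quotients by symmetric groups, and May's approximation theorem.
3. They resolve an arbitrary algebra by free algebras, group complete levelwise, and apply the Bousfield–Friedlander theorem to obtain a fibration sequence.
4. They apply this to $\mathcal O(0)\times X$ and finish with a shearing argument.

Bianchi, Kranhold and Reinhold [2, §5] extended the splitting to coloured operads and relatively free algebras, and Kranhold [6, §4] proved a version for pushforwards. Krannich and Kupers [5, §6] restate the theorem for $\infty$-operads and apply it. I know of no earlier proof of the general theorem that avoids the splitting.

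The proof below omits steps 1–3. In their place is a single homology comparison between trivial bundles, Proposition 4. Group completion is applied only afterwards, to one map of monoids. The proof also gives the explicit model $\mathcal C(X)$, and it works under the ungraded hypothesis (S).

The device of passing to $\mathcal O(0)\times X$ is Tillmann's [12]. The category attached to an operad in Section 3 is due to Boardman and Vogt [3]. For surfaces it is a version of the cobordism category used by Tillmann [11] and Wahl [13], and letting it act on spaces of operations follows [11]. Lemma 1 is the standard bar resolution; compare [13, §2].

## 2. Standard tools

We use two classical theorems.

**Group completion** (McDuff–Segal [9]). *For a well-pointed homotopy commutative topological monoid $W$, the natural map $W\to\Omega BW$ induces an isomorphism $H_*(W)[\pi_0(W)^{-1}]\cong H_*(\Omega BW)$.*

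**Permutative categories** (Segal [10, §§1–2], May [8]). *There is a functor $K$ from topological permutative categories and strict symmetric monoidal functors to connective spectra, with a natural chain of based weak equivalences $B|\mathcal C|\simeq\Omega^\infty\Sigma K(\mathcal C)$.*

A permutative category is a symmetric monoidal category that is strictly associative and unital, so $|\mathcal C|$ is a topological monoid. The functor $\Omega^\infty$ is derived.

We also use the Serre spectral sequence, the homology spectral sequence of a simplicial space, and Whitehead's theorem for simple spaces.

To dispose of point-set issues, apply $|\mathrm{Sing}(-)|$ to all operads and algebras before making the constructions below. We omit it from the notation. This functor preserves finite products, and its counit is a natural weak equivalence respecting all the algebraic structure. In particular it preserves our hypotheses and does not change the weak homotopy type of $BMX$. Every nerve below then comes from a bisimplicial set. Hence the spaces we construct from nerves are CW complexes, the monoids are well-pointed, and realization preserves levelwise weak equivalences.

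## 3. Categories of tuples

Let $Q$ be either $\mathcal O$ or $A$. Recall the topological category $P_Q$ associated to $Q$ ([3]; see also [4, Remark 2.2]). Its objects are the integers $n\ge0$, and
$$P_Q(k,n)=\coprod_{\alpha\colon\{1,\dots,k\}\to\{1,\dots,n\}}\ \prod_{i=1}^n Q\bigl(\#\alpha^{-1}(i)\bigr).$$
Here $\alpha$ runs over all functions if $Q=\mathcal O$, and over the order-preserving functions if $Q=A$. So a morphism distributes $k$ inputs among $n$ operations, some of which may be nullary. Composition is substitution of operations, with the inputs keeping their labels. Note that $P_Q(n,1)=Q(n)$.

For a $Q$-algebra $Z$, each $f\in P_Q(k,n)$ gives a map $Z^k\to Z^n$. Define the **category of tuples** $T_Q(Z)$ to have
$$\text{objects }\ \coprod_k Z^k,\qquad\text{morphisms }\ \coprod_{k,n}P_Q(k,n)\times Z^k,$$
where $(f,\mathbf z)$ is a morphism $\mathbf z\to f\mathbf z$.

Concatenation makes $T_Q(Z)$ strict monoidal, with unit the empty tuple $\varnothing$. For $Q=\mathcal O$, the block permutations make it permutative. The construction is functorial in $Z$. For an $\mathcal O$-algebra $Z$, the map $\mu$ induces a strict monoidal functor $T_A(Z)\to T_{\mathcal O}(Z)$.

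**Definition.** For an $\mathcal O$-algebra $X$, give $\mathcal O(0)\times X$ the product algebra structure and set
$$\mathcal C(X)=T_{\mathcal O}\bigl(\mathcal O(0)\times X\bigr).$$

We can recover an algebra $Z$ from its tuples by adding an operation with which to evaluate them. Let $E_Q(Z)$ be the topological category with objects
$$(c,\mathbf z)\in\coprod_n Q(n)\times Z^n$$
and morphisms
$$(c,f,\mathbf z)\colon(c\circ f,\mathbf z)\longrightarrow(c,f\mathbf z),\qquad (c,f,\mathbf z)\in\coprod_{k,n}Q(n)\times P_Q(k,n)\times Z^k.$$
Forgetting $c$ is a functor $\rho\colon E_Q(Z)\to T_Q(Z)$.

A chain of morphisms in $E_Q(Z)$ is determined by its image under $\rho$ and the operation $c$ in its last object. Let $Y_{q,n}$ be the space of chains $\mathbf z^0\to\dots\to\mathbf z^q$ in $T_Q(Z)$ whose last tuple has length $n$. On the $q$-simplices of the nerves, $\rho$ is then the projection
$$\coprod_n Q(n)\times Y_{q,n}\longrightarrow\coprod_n Y_{q,n}. \tag{2}$$

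Regard $Z$ as a topological category with only identity morphisms. Define functors
$$\varepsilon\colon E_Q(Z)\to Z,\quad(c,\mathbf z)\mapsto c(\mathbf z),\qquad\qquad\eta\colon Z\to E_Q(Z),\quad z\mapsto(1,(z)).$$
We use the same letters for the realizations of these functors.

**Lemma 1.** *The maps $\varepsilon\colon|E_Q(Z)|\to Z$ and $\eta\colon Z\to|E_Q(Z)|$ are inverse homotopy equivalences.*

*Proof.* We have $\varepsilon\eta=\mathrm{id}$. The morphisms $(1,c,\mathbf z)\colon(c,\mathbf z)\to(1,(c(\mathbf z)))$ form a continuous natural transformation $\mathrm{id}\Rightarrow\eta\varepsilon$, which realizes to a homotopy. ∎

For an $A$-algebra $Z$, let $NZ$ be the topological monoid $|T_A(Z)|$. Let $\iota=\rho\eta\colon Z\to NZ$ be the inclusion of the tuples of length one. It is natural in $Z$.

**Lemma 2.** *The map $\iota$ is a homotopy equivalence and preserves products up to homotopy. For an $\mathcal O$-algebra $X$, the monoids $NX$ and $MX$ are connected by a natural chain of homomorphisms that are weak equivalences.*

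*Proof.* Each $A(n)$ is contractible, so for $Q=A$ the map (2) is an equivalence for every $q$. Hence $\rho$ is an equivalence, and so is $\iota$ by Lemma 1. The morphisms $m\colon(x,y)\to(x\cdot y)$ give a homotopy from $\iota(x)\iota(y)$ to $\iota(x\cdot y)$.

It follows that $N$ preserves weak equivalences. Applying it to (1) gives the first two equivalences in
$$NX\longleftarrow NX'\longrightarrow N(MX)\longrightarrow MX.$$
The last map multiplies the entries of a tuple. It is well defined because $A$ acts on $MX$ by ordered multiplication, so morphisms of $T_A(MX)$ do not change this product. It is a homomorphism, and it is a weak equivalence because it is left inverse to $\iota$. ∎

## 4. The use of stability

Condition (S) concerns evaluation at the base point. We first extend it to evaluation at any point.

**Lemma 3.** *For every $\mathbf a\in\mathcal O(0)^n$, the $\mathcal O(1)$-equivariant map*
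$$\mathrm{ev}_{\mathbf a}\colon\mathcal O(n)\to\mathcal O(0),\qquad c\mapsto c(\mathbf a),$$
*induces an isomorphism on $h_*$.*

*Proof.* Choose $w\in\mathcal O(n)$, for example in the image of $\mu$. Define $r\colon\mathcal O(0)\to\mathcal O(n)$ by $r(b)=b\cdot w$. By homotopy associativity, $r_*$ is $\mathbb Z[\pi]$-linear.

The composite $\mathrm{ev}_{\mathbf a}\circ r$ is $b\mapsto b\cdot w(\mathbf a)$. By homotopy commutativity it acts on homology as the element $[w(\mathbf a)]\in\pi$. It is therefore an isomorphism on $h_*$, for every $\mathbf a$.

Taking $\mathbf a=(*,\dots,*)$ and using (S), we see that $r$ is an isomorphism on $h_*$. Hence so is every $\mathrm{ev}_{\mathbf a}$. ∎

From now on, fix an $\mathcal O$-algebra $X$ and write
$$Z=\mathcal O(0)\times X,\qquad V=|\mathcal C(X)|=|T_{\mathcal O}(Z)|.$$
Let $\mathcal O(1)$ act on $Z$ through its algebra structure, and on $\mathcal O(0)\times V$ through the first factor only.

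**Proposition 4.** *The map*
$$\psi\colon Z\to\mathcal O(0)\times V,\qquad z\mapsto\bigl(\mathrm{pr}_1z,\,(z)\bigr),$$
*is $\mathbb Z[\pi]$-linear on homology and induces an isomorphism on $h_*$.*

*Proof.* The monoid $\mathcal O(1)$ acts on $E_{\mathcal O}(Z)$ by $t(c,\mathbf z)=(t\circ c,\mathbf z)$. For this action $\varepsilon$ is equivariant and $\rho$ is invariant. Hence
$$\Psi=(\mathrm{pr}_1\varepsilon,\ \rho)\colon|E_{\mathcal O}(Z)|\longrightarrow\mathcal O(0)\times V$$
is equivariant. We have $\psi=\Psi\eta$, and by Lemma 1, $\eta_*=\varepsilon_*^{-1}$ is a $\mathbb Z[\pi]$-linear isomorphism. So it suffices to prove that $\Psi$ is an isomorphism on $h_*$.

By (2), $\Psi$ is the realization of a simplicial map which in degree $q$ is the disjoint union over $n$ of the maps
$$\mathcal O(n)\times Y_{q,n}\longrightarrow\mathcal O(0)\times Y_{q,n},\qquad(c,\tau)\longmapsto\bigl(c(\mathbf a^\tau),\tau\bigr). \tag{3}$$
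Here $\mathbf a^\tau\in\mathcal O(0)^n$ lists the first coordinates of the last tuple of the chain $\tau$. Thus (3) is a map of trivial bundles over $Y_{q,n}$, and on the fibre over $\tau$ it is $\mathrm{ev}_{\mathbf a^\tau}$.

The action of $\mathcal O(1)$ is continuous, fibrewise and simplicial. So the Serre spectral sequences of these bundles, and the homology spectral sequences of the two simplicial spaces, are first-quadrant spectral sequences of $\mathbb Z[\pi]$-modules. Localization is exact, so we may invert $\pi$ in them.

On the $E^2$-terms of the localized Serre spectral sequences, (3) induces a map
$$H_i\bigl(Y_{q,n};h_j\mathcal O(n)\bigr)\longrightarrow H_i\bigl(Y_{q,n};h_j\mathcal O(0)\bigr).$$
Over each component of $Y_{q,n}$, the map of coefficients is an isomorphism by Lemma 3. So (3) is an isomorphism on $h_*$.

The localized spectral sequence of a simplicial space $S_\bullet$ has the form $E^1_{q,j}=h_j(S_q)\Rightarrow h_{q+j}|S_\bullet|$. We have just shown that $\Psi$ induces an isomorphism on $E^1$. Hence it induces an isomorphism on $h_*$. ∎

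## 5. Proof of the theorem

Put $U=N\mathcal O(0)$. The two projections from $Z$ and the functor $T_A(Z)\to T_{\mathcal O}(Z)$ give monoid homomorphisms, natural in $X$,
$$p\colon NZ\to U,\qquad p'\colon NZ\to NX,\qquad j\colon NZ\to V.$$
The monoids $NZ$ and $U$ are homotopy commutative by Lemma 2. The monoid $V$ is homotopy commutative because $\mathcal C(X)$ is permutative.

**Step 1: the homomorphism $\Phi=(p,j)\colon NZ\to U\times V$ induces a weak equivalence on classifying spaces.**

We have $\Phi\iota=(\iota\times1)\psi$, so the equivalences $\iota$ and $\iota\times1$ identify $\Phi_*$ with $\psi_*$.

For $b\in\mathcal O(0)$, let $z_b=(b,u(b))$ be its image in the algebra $Z$. By Lemma 2, the action of $[b]\in\pi$ corresponds to multiplication by $\iota(z_b)$ on $H_*(NZ)$. On $H_*(U\times V)$ it corresponds to multiplication by $(\iota(b),\varnothing)$. The nullary operation $b$ is a morphism $\varnothing\to(z_b)$ in $T_{\mathcal O}(Z)$, so $(\iota(b),\varnothing)$ lies in the same component as $\Phi(\iota(z_b))$.

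Proposition 4 therefore says that $\Phi_*$, viewed as a map of $H_0(NZ)$-modules, becomes an isomorphism after inverting the classes $[\iota(z_b)]$. Inverting the whole of $\Lambda=\pi_0NZ$, we obtain
$$H_*(NZ)[\Lambda^{-1}]\xrightarrow{\ \cong\ }H_*(U\times V)[\Lambda^{-1}]. \tag{4}$$

In degree zero, (4) is the linearization of the monoid map $\Lambda[\Lambda^{-1}]\to\pi_0(U\times V)[\Lambda^{-1}]$. This map is therefore bijective, so its target is a group. Thus all of $\pi_0(U\times V)$ is already inverted on the right of (4).

By the group completion theorem, $\Omega B\Phi$ is a homology isomorphism. The components of a loop space are simple, so $\Omega B\Phi$ is a weak equivalence by Whitehead's theorem. Classifying spaces of monoids are connected, so $B\Phi$ is a weak equivalence.

**Step 2: cancel $BU$.**

Under the equivalences $\iota$, the homomorphism $(p,p')\colon NZ\to U\times NX$ corresponds to the identity of $\mathcal O(0)\times X$. It is therefore a weak equivalence. Since $B$ preserves products, we now have two weak equivalences over $BU$:
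$$BU\times BNX\ \xleftarrow{\ (Bp,\,Bp')\ }\ BNZ\ \xrightarrow{\ (Bp,\,Bj)\ }\ BU\times BV.$$
Taking homotopy fibres over the base point of $BU$ gives based weak equivalences
$$BNX\ \xleftarrow{\ \simeq\ }\ \mathrm{hofib}(Bp)\ \xrightarrow{\ \simeq\ }\ BV,$$
natural in $X$. With Lemma 2, this is the required chain $BMX\simeq B|\mathcal C(X)|$.

**Step 3: parts (a) and (b).**

Set $\mathbf KX=K(\mathcal C(X))$. Looping the natural chain
$$BMX\simeq B|\mathcal C(X)|\simeq\Omega^\infty\Sigma\mathbf KX$$
proves (a).

These equivalences are loop maps, so they identify loop sum on $\mathcal GX$ with addition on $\Omega^\infty\mathbf KX$. By naturality they identify $\mathcal Gu$ with $\Omega^\infty\mathbf Ku$. The action in (b) is therefore obtained by applying $\Omega^\infty$ to the maps of spectra
$$\mathbf K\mathcal O(0)\times\mathbf KX\ \xleftarrow{\ \simeq\ }\ \mathbf K\mathcal O(0)\vee\mathbf KX\ \xrightarrow{\ (\mathbf Ku,\ \mathrm{id})\ }\ \mathbf KX,$$
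which are natural in $X$. This proves (b). ∎

## 6. Two remarks on the definition in [1]

**The propagator.** We followed [1, Remark 4.4] in taking the propagator to be of the form $t_s$. When the graded pieces of $\mathcal O(1)$ are connected, as in [1, Definition 1.1], every propagator $t$ lies in the component of $t_{D(t)}$, so this is automatic.

In general the convention is needed for the theorem to hold. Let $\mathcal O(n)$ be the disjoint union, over subsets $J\subset\{1,\dots,n\}$, of the spaces of little $2$-cube operations with inputs $J$. Inputs outside $J$ are discarded. Give this operad the trivial grading. The unary operation that discards its input acts by constant maps, so its telescopes are contractible. Yet every double loop space is an $\mathcal O$-algebra.

**The telescope.** We took the telescope of $t_s$ on all of $\mathcal O(n)$, as in the proof of [1, Theorem 5.4]. Our argument also covers the case where stability is assumed only for the telescope through the degrees $0,d,2d,\dots$, where $d$ is the degree of $s$.

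Let $\mathcal O'$ be the suboperad of those degrees; it contains $\mu(\mathcal A)$. Then $H_*(\mathcal O'(n))[s^{-1}]$ is graded by the group completion of $\mathbb Nd$. Its degree-zero part is the homology of that telescope, and powers of $s$ identify the other parts with this one. So $\mathcal O'$ satisfies (S). Restricting an $\mathcal O$-algebra to $\mathcal O'$ does not change its group completion, which gives (a). Step 3, applied to the $\mathcal O'$-algebra map $u\colon\mathcal O(0)\to X$, gives (b).
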